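# Completeness for Constructive Hybrid Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constructive differential game logic (CdGL) proves that hybrid games have computable winning strategies. Its calculus is known to be sound. We show that, after small changes, it is also complete. When strategies are Type-2 computable functions, every valid formula is provable from valid formulas of first-order constructive real arithmetic. Indeed, every formula is provably equivalent to a first-order formula over polynomials, which is false for classical hybrid games. We determine the exact degree of this arithmetic. We also show that completeness fails if only classically true arithmetic is available, as it is in a type theory without further axioms.

## 1 Introduction

A program logic is judged by two theorems. Soundness says that its proofs can be trusted. Completeness says that a correct program has a proof. Once loops are present, completeness can only hold relative to an oracle for the underlying arithmetic [10,15].

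Bohrer and Platzer [5] introduced CdGL for hybrid games, which combine programs, ordinary differential equations (ODEs), and an adversary. Their main theorem is soundness, and it lets one extract a computable strategy from a proof. Their calculus already has an oracle: a rule that admits first-order facts about the constructive reals. This paper asks whether that oracle suffices. If it does, synthesis from proofs misses no game that has a computable winning strategy.

The classical picture suggests that it does not. First-order real arithmetic is decidable, hybrid systems are more expressive than arithmetic, and hybrid games are more expressive than hybrid systems [23]. Constructively, all three levels coincide. A continuous strategy can be coded by one real number, and constructive real arithmetic is strong enough to decode it.

**Contributions.** We read the semantics of [5] in Type-2 computability, so that a formula is valid when it has a computable strategy.

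1. The calculus is sound and complete relative to first-order arithmetic (Theorem 17). Loops, duals, and tests may be nested arbitrarily, and ODEs may be nonlinear and may blow up. We make some rules of [5] invertible and adjust its solution and convergence rules. No choice or continuity axiom for game formulas is added.
2. CdGL and its first-order polynomial fragment are both many-one equivalent to true second-order arithmetic (Theorem 12). So no oracle of lower degree would do. It also follows that constructive real arithmetic, whose decidability is listed as open in [5], is undecidable (Corollary 13).
3. Validity is defined in [5] by inhabitation in a host type theory. Completeness transfers to hosts with suitable Type-2 axioms (Corollary 18). For a host without extra axioms it is false (Theorem 19).

## 2 Related Work

**Games in Logic.** Relative completeness goes back to Cook [10] and Harel [15]. Platzer proved it for hybrid systems relative to either their continuous or their discrete fragment [22]. He proved it for classical differential game logic (dGL) relative to differentially expressive logics, such as the differential μ-calculus [23]. Abou El Wafa and Platzer obtain arithmetical completeness for dGL when choices are restricted to rationals [1], and absolute completeness for robust reachability in hybrid systems [2]. Our games have unrestricted real choices, and our oracle has no modalities, fixed points, or uninterpreted predicates. We follow the scheme of [1,15,22,23], which reduces formulas to the oracle language by provable equivalences.

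**Constructive Modal Logics.** Constructive game logic [4], CdGL [5], and its refinement calculus [6] come with soundness theorems. We know of no completeness theorem for them. The recent proof systems [21,28] concern propositional logics.

Our semantics is Kleene's function realizability [18,20]. Describing a formula by the existence of a realizer is due to Kleene and Troelstra [25]. Buchholz [7] used realizability to eliminate strictly positive fixed points over arithmetic. Our Lemma 5 resembles the interaction structures of [14]. Realizing well-founded induction by general recursion is standard [3,17].

**Constructive Real Arithmetic.** Gabbay [13] proved an intuitionistic theory of real closed fields undecidable. Erdélyi-Szabó interpreted arithmetic in the reals of Scott's topological model [11], adapting Cherlin's coding for rings of continuous functions [8]. He later interpreted second-order arithmetic using forms of Kripke's schema [12]. These are the closest precedents for Section 7, and undecidability as such should be credited to them. We need a definition of the integers that works for Type-2 realizers. Ours uses divisibility to simulate a branching quantifier [16].

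## 3 Constructive Hybrid Games

### 3.1 Syntax of CdGL

Fix a class of terms $f,g$ containing the polynomials with rational coefficients. Each term denotes a total computable real function of finitely many variables, and a program for it can be computed from the term. The smallest choice is the polynomials. The largest, as in [5], is all computable functions.

**Definition 1 (Games and formulas [5]).**
$$\alpha,\beta::={?\phi}\mid x:=f\mid x:=*\mid x'=f\,\&\,\psi\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d$$
$$\phi,\psi::=\langle\alpha\rangle\phi\mid[\alpha]\phi\mid f\sim g\qquad({\sim}\in\{\le,<,=,\ne,>,\ge\})$$

In an ODE, $x$ and $f$ may be vectors, $f$ is locally Lipschitz, and no primed variable occurs in $f$ or $\psi$. Elsewhere, primed variables are ordinary variables. The formulas $\langle\alpha\rangle\phi$ and $[\alpha]\phi$ say that Angel and Demon, respectively, can achieve $\phi$. We write $\langle\![\alpha]\!\rangle$ for either modality.

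The connectives are abbreviations:

- $\mathsf{tt}\equiv1>0$, $\ \mathsf{ff}\equiv0>1$, and $\neg\phi\equiv\phi\to\mathsf{ff}$;
- $\phi\wedge\psi\equiv\langle?\phi\rangle\psi$, $\ \phi\to\psi\equiv[?\phi]\psi$, and $\phi\vee\psi\equiv\langle?\phi\,\cup\,?\psi\rangle\mathsf{tt}$;
- $\forall x\,\phi\equiv[x:=*]\phi$ and $\exists x\,\phi\equiv\langle x:=*\rangle\phi$.

A formula is *first-order* if it is built from comparisons by these connectives. It is *polynomial* if all its terms are.

The set $\mathrm{BV}(\alpha)$ contains the variables that $\alpha$ assigns, including $x$ and $x'$ for an ODE. The set $\mathrm{FV}(\alpha)$ contains $\mathrm{BV}(\alpha)$, the variables of the right-hand sides in $\alpha$, and the free variables of its tests and domain constraints. The free variables of a comparison are those of its terms. We put $\mathrm{FV}(\langle\![\alpha]\!\rangle\phi)=\mathrm{FV}(\alpha)\cup\mathrm{FV}(\phi)$, except that a quantifier removes its variable. This overapproximates the usual notion, which only makes side conditions stricter.

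### 3.2 Example Game

**Example 2 (Periodicity).** Write $r\mid u$ for $\exists z\,(u=rz)$, and let
$$\begin{aligned}H(y)\equiv\forall r\,\forall u_1\forall u_2\,\exists v_1\exists v_2\,\big(&(r\mid u_1\to r\mid v_1)\wedge(r\mid u_2\to r\mid v_2)\\&\wedge(u_1=u_2\to v_1=v_2)\wedge(u_2=u_1+r\to v_1=v_2)\\&\wedge(u_1=0\to v_1=0)\wedge(u_1=ry\to v_1=r)\big).\end{aligned}$$

One player picks $r,u_1,u_2$, and the other answers with $v_1,v_2$. Classically the second player wins whenever $y\neq0$. A continuous strategy, however, must commit at $r=0$ to a function of period 1 that separates $0$ from $y$. Lemma 10 shows that one exists exactly when $y$ is not an integer.

## 4 Type-2 Semantics

### 4.1 Computability Assumptions

Our metatheory is classical. Let $\mathbb B=\mathbb N^{\mathbb N}$, with zero sequence $\mathbf0$ and a computable bijective pairing $\langle a,b\rangle$. We write $i{:}a$ for $a$ prefixed by $i\in\mathbb N$, and $a\cdot b$ for Kleene application. An assertion $a\cdot b\in X$ includes that $a\cdot b$ is defined.

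Enumerate the rationals as $q_0=0,q_1,\dots$. A sequence $a$ *names* $x\in\mathbb R$ if $|q_{a(n)}-x|\le2^{-n}$ for all $n$. A *state* maps the countably many variables to reals, and is named by interleaving names of its values.

We use four known facts. The first three are in [20,26], and the last is from [9].

- **(K1)** Application is a computable partial function, hence continuous on its domain.
- **(K2)** For each computable partial $F$ there is a *total* computable map $a\mapsto\lambda b.F(a,b)$ such that $(\lambda b.F(a,b))\cdot b=F(a,b)$ whenever the right side is defined.
- **(K3)** For each computable partial $F$ there is a total computable map $a\mapsto k_a$ such that $k_a\cdot b=F(a,k_a,b)$ whenever the right side is defined.
- **(K4)** The solution of an ODE at time $t\ge 0$ is computable from names of the initial state and of $t$, whenever the solution exists on $[0,t]$.

We code sequences by reals:
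$$\#a=\sum_{k\ge0}4^{-(a(0)+\dots+a(k)+k+1)}.$$
This map is computable and injective. Its inverse is computable on its range, because only the base-4 digits 0 and 1 occur.

A relation among numbers, sequences, reals, and states is *analytical* if, read on names, it is definable without parameters in the standard model of second-order arithmetic.

### 4.2 Semantics of CdGL

A *configuration* is a pair $(a,s)$ of a sequence and a state. A *region* $P$ is a set of configurations, and $P(s)=\{a:(a,s)\in P\}$ is its set of *realizers* at $s$. Let $C$ be the region of all configurations. Define
$$\begin{aligned}(P\times Q)(s)&=\{\langle a,b\rangle:a\in P(s),\ b\in Q(s)\},\\(P+Q)(s)&=\{0{:}a:a\in P(s)\}\cup\{1{:}b:b\in Q(s)\},\\(\mathrm{Del}\,P)(s)&=\{a:a\cdot\mathbf0\in P(s)\}.\end{aligned}$$
The delay $\mathrm{Del}$ lets coinductive strategies unfold on demand.

**Definition 3 (Semantics).** We define a region $\ulcorner\phi\urcorner$ for each formula, and operators $\langle\!\langle\alpha\rangle\!\rangle$ and $[\![\alpha]\!]$ on regions for each game.

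The set $\ulcorner f\sim g\urcorner(s)$ is $\mathbb B$ if the comparison is true at $s$, and is empty otherwise. We put $\ulcorner\langle\alpha\rangle\phi\urcorner=\langle\!\langle\alpha\rangle\!\rangle\ulcorner\phi\urcorner$ and $\ulcorner[\alpha]\phi\urcorner=[\![\alpha]\!]\ulcorner\phi\urcorner$.

Three kinds of games consist of a single *move* $s\xrightarrow{b}t$.

- For $?\psi$, we require $b\in\ulcorner\psi\urcorner(s)$, and $t=s$.
- For $x:=*$, the move $b$ names some $v$, and $t=s[x\mapsto v]$.
- For $x'=f\,\&\,\psi$, the move is $b=\langle b_1,b_2\rangle$. Here $b_1$ names some $d\ge0$ such that the solution $x(\cdot)$ from $s$ exists on $[0,d]$. We require $b_2\cdot c\in\ulcorner\psi\urcorner(s[x\mapsto x(r)])$ whenever $c$ names some $r\in[0,d]$. The state $t$ results from setting $x$ to $x(d)$ and then $x'$ to $f$.

For these games,
$$\begin{aligned}\langle\!\langle\alpha\rangle\!\rangle P(s)&=\{\langle b,c\rangle:s\xrightarrow{b}t\text{ and }c\in P(t)\text{ for some }t\},\\ [\![\alpha]\!]P(s)&=\{a:a\cdot b\in P(t)\text{ whenever }s\xrightarrow{b}t\}.\end{aligned}$$
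For $x:=f$, both operators give $P(s[x\mapsto f(s)])$ at $s$. Sequencing composes the operators, and $\alpha^d$ exchanges the two operators of $\alpha$. Finally,
$$\begin{aligned}\langle\!\langle\alpha\cup\beta\rangle\!\rangle P&=\langle\!\langle\alpha\rangle\!\rangle P+\langle\!\langle\beta\rangle\!\rangle P,&\langle\!\langle\alpha^*\rangle\!\rangle P&=\mu Z.\ P+\langle\!\langle\alpha\rangle\!\rangle Z,\\ [\![\alpha\cup\beta]\!]P&=[\![\alpha]\!]P\times[\![\beta]\!]P,&[\![\alpha^*]\!]P&=\nu Z.\ \mathrm{Del}(P\times[\![\alpha]\!]Z),\end{aligned}$$
where $\mu$ and $\nu$ are least and greatest fixed points under inclusion.

These are the clauses of [5], with each type replaced by its realizers. We omit witnesses for strict inequalities and for ODE solutions, since both can be computed from the state.

**Definition 4 (Validity).** Write $h:P\Rightarrow Q$ if $h\cdot\langle p,a\rangle\in Q(s)$ whenever $p$ names $s$ and $a\in P(s)$. A sequent $\Gamma\vdash\phi$ is *valid* if $h:\ulcorner\bigwedge\Gamma\urcorner\Rightarrow\ulcorner\phi\urcorner$ for some computable $h$. A formula $\phi$ is valid if $\vdash\phi$ is.

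As in [5], the strategy must be computable, but its opponent need not be.

A formula is *flat* if, at each state, its set of realizers is $\mathbb B$ or empty. In the first case it *holds* there. Comparisons are flat. Every negation $\neg\phi$ is flat, and holds exactly where $\phi$ has no realizer.

## 5 Proof Calculus

Contexts are finite sets. We use intuitionistic propositional natural deduction with weakening, applied to arbitrary formulas. The quantifier rules are $\forall x\,\phi\vdash\phi$, $\ \phi\vdash\exists x\,\phi$, and
$$\frac{\Gamma\vdash\phi}{\Gamma\vdash\forall x\,\phi}\ (x\notin\mathrm{FV}(\Gamma))\qquad\quad\frac{\Gamma,\phi\vdash\psi}{\Gamma,\exists x\,\phi\vdash\psi}\ (x\notin\mathrm{FV}(\Gamma,\psi)).$$
The oracle rule **FO** derives every valid first-order formula.

The game axioms are as follows, with $y$ fresh:
$$\begin{gathered}\langle\alpha\cup\beta\rangle\phi\leftrightarrow\langle\alpha\rangle\phi\vee\langle\beta\rangle\phi\qquad[\alpha\cup\beta]\phi\leftrightarrow[\alpha]\phi\wedge[\beta]\phi\\\langle\![\alpha;\beta]\!\rangle\phi\leftrightarrow\langle\![\alpha]\!\rangle\langle\![\beta]\!\rangle\phi\qquad\langle\alpha^d\rangle\phi\leftrightarrow[\alpha]\phi\qquad[\alpha^d]\phi\leftrightarrow\langle\alpha\rangle\phi\\\langle\![x:=f]\!\rangle\phi\leftrightarrow\forall y\,(y=f\to\forall x\,(x=y\to\phi))\\\phi\vee\langle\alpha\rangle\langle\alpha^*\rangle\phi\to\langle\alpha^*\rangle\phi\qquad[\alpha^*]\phi\to\phi\wedge[\alpha][\alpha^*]\phi\end{gathered}$$

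The game rules are:
$$\textbf{M}\ \frac{\Gamma,\phi\vdash\psi}{\Gamma,\langle\![\alpha]\!\rangle\phi\vdash\langle\![\alpha]\!\rangle\psi}\qquad\textbf{FP}\ \frac{\phi\vee\langle\alpha\rangle\psi\vdash\psi}{\langle\alpha^*\rangle\phi\vdash\psi}\qquad\textbf{loop}\ \frac{J\vdash\phi\wedge[\alpha]J}{J\vdash[\alpha^*]\phi}$$
$$\textbf{con}\ \frac{J,\ m=w\vdash\phi\vee\langle\alpha\rangle(J\wedge w\prec m)}{J\vdash\langle\alpha^*\rangle\phi}$$
Rule M requires $\mathrm{FV}(\Gamma)\cap\mathrm{BV}(\alpha)=\emptyset$. In con, the variable $m$ differs from $w$ and does not occur in $J,\alpha,\phi$. The formula $w\prec m$ must be a *termination order*: a flat first-order formula, with no other free variables, that defines a well-founded strict partial order on $\mathbb R$.

ODEs have one axiom, **solve**:
$$\langle\![x'=f\,\&\,\psi]\!\rangle\phi\leftrightarrow\langle\![\,t:=*;\ z:=*;\ ?\theta;\ x:=z;\ x':=f\,]\!\rangle\phi,$$
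$$\theta\equiv S(t,z)\wedge\forall r\,\forall y\,\big(S(r,y)\wedge r\le t\to[x:=y]\psi\big).$$
Here $t,z,r,y$ are fresh. The formula $S(t,z)$ is flat and first-order. It must hold exactly when $t\ge0$ and the solution from the current state exists on $[0,t]$ with value $z$ at $t$.

Apart from the treatment of fresh variables and a primitive rule for $\mathsf{ff}$, there are three changes from [5].

- The rules for assignment, sequencing, and duality are invertible. Some such change is necessary. The rules printed in [5] stay sound if every modality of a dual game is read as true, so they cannot derive $\langle\{?\mathsf{tt}\}^d\rangle\mathsf{ff}\to\mathsf{ff}$.
- The solution rules are invertible, and accept a solution given by a formula instead of a globally defined term.
- The decision to stop in con is part of the premiss, since a zero test on the metric need not be computable.

The side conditions of con and solve are semantic, as they are in [5]. Section 7 shows that the FO oracle decides them. We omit differential terms and the rules DI, DC, DW, DG, and DV, which completeness does not need.

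## 6 Theory: Soundness

The proofs for this section are in Appendix A. The first lemma says that a realizer fixes a strategy, and hence a set of outcomes that does not depend on the postcondition. For a relation $O$, write $O[u]=\{u':u\,O\,u'\}$.

**Lemma 5 (Outcomes).** Let $F$ be $\langle\!\langle\alpha\rangle\!\rangle$ or $[\![\alpha]\!]$. There are analytical $W\subseteq C$ and $O\subseteq C\times C$ such that, for every region $P$,
$$FP=\{u\in W:O[u]\subseteq P\}.$$
The relation $O$ changes the state only on $\mathrm{BV}(\alpha)$. Every region $\ulcorner\phi\urcorner$ is analytical. Defining formulas can be computed from $\alpha$ and $\phi$.

In particular, if $a\in FP(s)$, we may restrict $P$ to the states that agree with $s$ outside $\mathrm{BV}(\alpha)$. We call this *bound effect*.

**Lemma 6 (Loops).**

(a) Let $L=\ulcorner\langle\alpha^*\rangle\phi\urcorner$, and let $O$ be the outcome relation of $\langle\!\langle\alpha\rangle\!\rangle$. Let $R$ relate $(1{:}b,s)$ to $u$ when $(b,s)\,O\,u$, and relate nothing else. Then $R[L]\subseteq L$, and no infinite $R$-path starts in $L$.

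(b) Let $Z_0=C$ and $Z_{n+1}=\mathrm{Del}(\ulcorner\phi\urcorner\times[\![\alpha]\!]Z_n)$. The relation $u\in Z_n$ is analytical in $u$ and $n$, and $\ulcorner[\alpha^*]\phi\urcorner=\bigcap_nZ_n$.

A region *depends only on* $V$ if it has the same realizers at any two states that agree on $V$.

**Lemma 7 (Coincidence).** The region $\ulcorner\phi\urcorner$ depends only on $\mathrm{FV}(\phi)$. If $P$ depends only on $V\supseteq\mathrm{FV}(\alpha)$, then so do $\langle\!\langle\alpha\rangle\!\rangle P$ and $[\![\alpha]\!]P$.

**Lemma 8 (Effective monotonicity).** Let $P,Q$ be any regions.

(a) For $F=\langle\!\langle\alpha\rangle\!\rangle$ or $F=[\![\alpha]\!]$, there is a total computable map $h\mapsto h^\alpha$ such that $h:P\Rightarrow Q$ implies $h^\alpha:FP\Rightarrow FQ$.

(b) From $g:P+\langle\!\langle\alpha\rangle\!\rangle Q\Rightarrow Q$ one can compute $k:\langle\!\langle\alpha^*\rangle\!\rangle P\Rightarrow Q$.

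(c) From $g:Q\Rightarrow P\times[\![\alpha]\!]Q$ one can compute $k:Q\Rightarrow[\![\alpha^*]\!]P$.

None of these computations depends on $P$ or $Q$.

**Theorem 9 (Soundness).** Every axiom is valid and every rule preserves validity. Hence every derivable sequent is valid.

## 7 Theory: Expressiveness

**Lemma 10 (Integers).** The formula $H(y)$ of Example 2 has a realizer if and only if $y\notin\mathbb Z$. So the flat formula $\mathsf{Int}(y)\equiv\neg H(y)$ holds exactly at the integers.

*Proof.* Suppose $y\notin\mathbb Z$. Let $F(z)=\operatorname{dist}(z,\mathbb Z)/\operatorname{dist}(y,\mathbb Z)$. This function is bounded, has period 1, and satisfies $F(0)=0$ and $F(y)=1$.

Put $G(r,u)=rF(u/r)$ for $r\ne0$, and $G(0,u)=0$. Since $F$ is bounded, $G$ is computable from a name of $y$. Answer $v_i=G(r,u_i)$. If $u_i=rz$ then $v_i=rF(z)$, even when $r=0$. So $z\mapsto F(z)$ realizes the two divisibility implications. The other four conjuncts are true implications between equations, and constant functions realize them.

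Conversely, let $a$ realize $H(y)$. Apply it to the names $\mathbf0,\mathbf0,\mathbf0$ for $r,u_1,u_2$, and let $c_1,c_2$ be the resulting realizers of the divisibility implications. Every real $z$ satisfies $0=0\cdot z$. So for every name $b$ of a real, $c_i\cdot\langle b,\mathbf0\rangle$ is defined, and its first component names a real $g_i(b)$.

Fix names $b_1,b_2$ of reals $z_1,z_2$. Put $r_n=2^{-n}$ and $u_{i,n}=r_nz_i$. These reals tend to 0, so they have names that converge to $\mathbf0$. On those names, $a$ returns reals $v_{i,n}$ and realizers $c_{i,n}$, and $c_{i,n}\to c_i$ by (K1). The first component of $c_{i,n}\cdot\langle b_i,\mathbf0\rangle$ names $v_{i,n}/r_n$. By (K1) again,
$$v_{i,n}/r_n\to g_i(b_i).$$
The last four conjuncts of $H$ are true for every $n$. Dividing by $r_n$ and passing to the limit gives:

- $g_1(b_1)=g_2(b_2)$ if $z_2=z_1$ or $z_2=z_1+1$;
- $g_1(b_1)=0$ if $z_1=0$;
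- $g_1(b_1)=1$ if $z_1=y$.

Choose a name $e_k$ for each $k\in\mathbb Z$. Then $g_1(e_k)=g_2(e_{k+1})=g_1(e_{k+1})$ and $g_1(e_0)=0$. So $g_1(e_k)=0$ for all $k$, and $y$ is not an integer. ∎

Let $\mathcal R$ be the classical structure $(\mathbb R,+,\cdot,<,\mathbb Z)$.

**Lemma 11 (Definability).**

(a) Every analytical relation on reals is defined by a flat polynomial first-order formula.

(b) For every analytical region $P$ that depends only on a finite list $\bar x$, there is a polynomial first-order formula $\widehat P$ with free variables in $\bar x$ such that
$$\mathsf{enc}:P\Rightarrow\ulcorner\widehat P\urcorner\qquad\text{and}\qquad\mathsf{dec}:\ulcorner\widehat P\urcorner\Rightarrow P.$$
The maps $\mathsf{enc}$ and $\mathsf{dec}$ are computable, ignore the state, and do not depend on $P$.

In both parts the formula can be computed from the analytical definition.

*Proof.* (a) If $\phi$ and $\psi$ are flat, then $\neg\phi$, $\phi\wedge\psi$, and $\neg\exists x\,\neg\phi$ are flat. They express classical negation, conjunction, and universal quantification. By Lemma 10, every relation definable in $\mathcal R$ is therefore defined by a flat formula.

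It is well known that these are exactly the analytical relations. For the direction we need, note that $\mathcal R$ defines all arithmetical relations on $\mathbb N$, and hence the base-4 digits of a real. So it defines the range of $\#$, the relation "$w=\#a$ and $a(i)=j$", and the relation "$w=\#a$ and $a$ names $x$". Quantifiers over $\mathbb B$ become quantifiers over the range of $\#$.

(b) Let $A(z,\bar x)$ define $\{(\#a,s(\bar x)):a\in P(s)\}$ as in (a), and put $\widehat P\equiv\exists z\,A$. The map $\mathsf{enc}$ sends $a$ to a name of $\#a$, paired with $\mathbf0$. The map $\mathsf{dec}$ applies $\#^{-1}$ to the real named by the first component. ∎

By Lemmas 5, 7, and 11, every formula $\phi$ has a polynomial first-order translation $\phi^\flat\equiv\widehat{\ulcorner\phi\urcorner}$, and $\phi\leftrightarrow\phi^\flat$ is valid.

**Theorem 12 (Degree).** The following sets are many-one equivalent: the valid polynomial CdGL formulas, the valid polynomial first-order sentences, and the true sentences of second-order arithmetic.

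*Proof.* By Lemma 5, validity of $\phi$ is a sentence of second-order arithmetic computable from $\phi$. By Lemma 11(a), each such sentence translates to a flat first-order sentence that holds if and only if the original is true. A flat sentence holds if and only if it is valid. Finally, first-order sentences are CdGL formulas. ∎

The side conditions of con and solve are also sentences of second-order arithmetic. So derivations can be checked with FO as the only oracle.

**Corollary 13 (Undecidability).** Let $\Theta$ be a set of valid polynomial first-order sentences that contains all intuitionistic consequences of the axioms of commutative rings. Then $\Theta$ is undecidable.

*Proof.* For an integer polynomial $f$, consider the sentence
$$\Big(\mathsf{Int}(0)\wedge\forall y\,\big(\mathsf{Int}(y)\to\mathsf{Int}(y+1)\wedge\mathsf{Int}(y-1)\big)\Big)\to\exists\bar y\,\Big(\bigwedge_i\mathsf{Int}(y_i)\wedge f(\bar y)=0\Big).$$
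If $f$ has an integer root, this follows intuitionistically from the ring axioms. Otherwise its premiss has a realizer and its conclusion has none, so it is not valid. The existence of integer roots is undecidable [19]. ∎

This applies to the first-order theorems of any constructive theory of the reals that is sound for Type-2 realizability.

## 8 Theory: Completeness

We now derive the equivalence $\phi\leftrightarrow\phi^\flat$ inside the calculus. The first step obtains well-founded induction from con and FP.

**Lemma 14 (Induction).** Let $w\prec m$ be a termination order, and let $m$ not occur in $\chi$. If
$$m=w,\ \forall w\,(w\prec m\to\chi)\vdash\chi$$
is derivable, then so is $\chi$.

*Proof.* Let $\beta\equiv\{m:=w;\ w:=*;\ ?w\prec m\}^d$. For every $\rho$ and fresh $y$, the axioms and M give
$$\langle\beta\rangle\rho\leftrightarrow\forall y\,\big(y=w\to\forall m\,(m=y\to\forall w\,(w\prec m\to\rho))\big).\tag{1}$$
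Let $n$ be fresh and take $\rho\equiv\mathsf{tt}\wedge w\prec n$. The right side of (1) then follows from $n=w$ by FO. So con, with $J\equiv\mathsf{tt}$ and $n$ in place of $m$, derives $\langle\beta^*\rangle\chi$.

Now take $\rho\equiv\chi$. Rule FO provides $y$ and $m$ with $y=w$, $m=y$, and $m=w$. Instantiating the right side of (1) gives $\forall w\,(w\prec m\to\chi)$, and hence $\chi$. Thus $\chi\vee\langle\beta\rangle\chi\vdash\chi$ is derivable, and FP finishes the proof. ∎

Call a formula *reducible* if it is provably equivalent to a first-order formula. Reducible formulas are closed under the first-order connectives. By soundness and FO, **a valid sequent of reducible formulas is derivable**. Call a game $\alpha$ *good* if $\langle\alpha\rangle\phi$ and $[\alpha]\phi$ are reducible for every reducible $\phi$.

In the next two lemmas, $\alpha$ is good and $\phi$ is reducible. The list $\bar x$ enumerates $\mathrm{FV}(\alpha)\cup\mathrm{FV}(\phi)$, and $w,m$ are fresh.

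**Lemma 15 (Angelic loops).** The formula $\langle\alpha^*\rangle\phi$ is reducible.

*Proof.* We use the remaining strategy as the termination metric. Take $L$ and $R$ from Lemma 6(a). Say that the real $\#\langle a,p\rangle$ *codes* $(a,s)$ if $p$ names $s$. By Lemma 11(a), there are flat formulas with the following meanings.

- $w\prec m$: the real $m$ codes some $u\in L$, and $w$ codes a configuration reachable from $u$ in one or more $R$-steps.
- $D(w,\bar x)$: the real $w$ codes some $(a,s)\in L$, where $s$ agrees with the current state on $\bar x$.

By Lemma 6(a), $\prec$ is a termination order. Put $F\equiv\exists w\,D$. The sequent $\langle\alpha^*\rangle\phi\vdash F$ is valid: given $p$ and $a$, choose the witness $\#\langle a,p\rangle$.

We claim that the following is valid as well:
$$m=w,\ D\vdash\phi\vee\langle\alpha\rangle\exists w\,(w\prec m\wedge D).\tag{2}$$
Let the antecedents hold at $s_1$. Decode $a$ and $p$ from $s_1(w)$, and let $s$ be the state named by $p$. If $a=0{:}b$, then $b$ realizes $\phi$ at $s$, and so at $s_1$.

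Otherwise $a=1{:}b$. For a state $t_1$, let $t$ agree with $t_1$ on $\bar x$ and with $s$ elsewhere. Put $P(t_1)=\{c:(a,s)\,R\,(c,t)\}$. This region depends only on $\bar x$. It contains $R[(a,s)]$, because $R$ changes only variables in $\bar x$. So $b\in\langle\!\langle\alpha\rangle\!\rangle P(s)$ by Lemma 5, and $b\in\langle\!\langle\alpha\rangle\!\rangle P(s_1)$ by Lemma 7. By bound effect, we may restrict $P$ to states with $t_1(m)=s_1(m)$.

Given $c\in P(t_1)$, we can compute a name $q$ of $t$ from $p$ and a name of $t_1$. The real $\#\langle c,q\rangle$ then witnesses $\exists w\,(w\prec m\wedge D)$ at $t_1$. Lemma 8(a) turns $b$ into a realizer of the right disjunct of (2). This proves the claim. The formulas in (2) are reducible, so (2) is derivable.

We apply Lemma 14 to $\chi\equiv\forall\bar x\,(D\to\langle\alpha^*\rangle\phi)$. Assume $m=w$, $I\equiv\forall w\,(w\prec m\to\chi)$, and $D$. The quantifier rules give
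$$I,\ \exists w\,(w\prec m\wedge D)\vdash\langle\alpha^*\rangle\phi.$$
Only $m$ is free in $I$, so M and (2) give $\phi\vee\langle\alpha\rangle\langle\alpha^*\rangle\phi$, and hence $\langle\alpha^*\rangle\phi$. Discharging $D$ and generalizing over $\bar x$ yields $\chi$. So $\chi$ is derivable, and therefore so is $F\vdash\langle\alpha^*\rangle\phi$.

By soundness, $F\leftrightarrow\langle\alpha^*\rangle\phi$ is valid. It follows that $\phi\vee\langle\alpha\rangle F\vdash F$ is valid. Its formulas are reducible, so it is derivable, and FP gives $\langle\alpha^*\rangle\phi\vdash F$. ∎

Demonic loops are harder. The calculus can only unfold a hypothesis $[\alpha^*]\phi$, yet we must extract from it one strategy for infinitely many rounds. Ordinary induction gives a different strategy for each number of rounds, and these need not fit together.

We therefore use induction on a clock whose length the strategy cannot read. For each candidate strategy, one clock is set to the first round at which that candidate fails. A candidate that survives its own clock never fails.

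**Lemma 16 (Demonic loops).** The formula $[\alpha^*]\phi$ is reducible.

*Proof.* Take $Z_n$ from Lemma 6(b), and let $Z=\bigcap_nZ_n$. Each $Z_n$ depends only on $\bar x$, by Lemma 7.

For $e\in\mathbb B$, let $\kappa(e)$ be a name of $\#(0{:}e)$, computed from $e$ by a fixed algorithm. Define $N(e)\in\mathbb N$ for $e=\langle a,p\rangle$ as follows. Suppose that $p$ names a state $s$, and that $b=\mathsf{dec}(a\cdot\kappa(e))$ is defined but is not in $Z(s)$. Then $N(e)$ is the least $n$ with $b\notin Z_n(s)$. In all other cases $N(e)=0$.

Give each real a *height*:
$$\mathrm{ht}(\#(i{:}e))=\max(N(e)-i,\,0),$$
and $\mathrm{ht}(v)=0$ outside the range of $\#$. This function is analytical, although it need not be computable. By Lemma 11(a), there is a termination order $w\prec m$ expressing $\mathrm{ht}(w)<\mathrm{ht}(m)$.

Let $K$ be the analytical region $K(s)=Z_{\mathrm{ht}(s(w))}(s)$, and let $\widehat K(w,\bar x)$ be its formula from Lemma 11(b). Put $G\equiv\forall w\,\widehat K$. We claim that both of the following are valid:
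$$G\vdash[\alpha^*]\phi,\tag{3}$$
$$m=w,\ \phi,\ \forall w\,(w\prec m\to[\alpha]\widehat K)\vdash\widehat K.\tag{4}$$

For (3), let $p$ name $s$ and let $a$ realize $G$ at $s$. Put $e=\langle a,p\rangle$ and return $b=\mathsf{dec}(a\cdot\kappa(e))$. The real named by $\kappa(e)$ has height $N(e)$, so $b\in Z_{N(e)}(s)$. If $b$ were not in $Z(s)$, the definition of $N$ would give $b\notin Z_{N(e)}(s)$. Hence $b\in Z(s)$.

For (4), let $s(m)=s(w)$, let $b$ realize $\phi$ at $s$, and let $c$ realize the third antecedent at $s$. Return $\mathsf{enc}(a)$, where $a=\lambda\_.\langle b,c'\rangle$ and $c'$ is computed *under the abstraction* as follows:

1. Decode $s(w)$ as $\#(i{:}e)$, and put $v=\#((i+1){:}e)$.
2. Apply $c$ to a name of $v$, and then to $\mathbf0$.
3. Apply $\mathsf{dec}^\alpha$ to a name of $s[w\mapsto v]$ paired with the result.

By (K2), $a$ is defined even if these steps diverge. If $\mathrm{ht}(s(w))=0$, then $a\in Z_0(s)=K(s)$.

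If $\mathrm{ht}(s(w))=n+1$, then step 1 succeeds and $\mathrm{ht}(v)=n$. So step 2 yields a realizer of $[\alpha]\widehat K$ at $s[w\mapsto v]$. By bound effect, we may restrict $\ulcorner\widehat K\urcorner$ to states where $w$ has value $v$, and there $\mathsf{dec}$ maps it into $Z_n$. Lemmas 8(a) and 7 give $c'\in[\![\alpha]\!]Z_n(s)$. Thus $a\in Z_{n+1}(s)=K(s)$.

This proves the claim. The formulas in (4) are reducible, so (4) is derivable.

We apply Lemma 14 to $\chi\equiv\forall\bar x\,([\alpha^*]\phi\to\widehat K)$. Only $w$ is free in $\chi$, so M gives $\chi,[\alpha][\alpha^*]\phi\vdash[\alpha]\widehat K$. With $I\equiv\forall w\,(w\prec m\to\chi)$, the quantifier rules then give
$$I,\ [\alpha][\alpha^*]\phi\vdash\forall w\,(w\prec m\to[\alpha]\widehat K).$$
Unfolding $[\alpha^*]\phi$ and using (4), we obtain $m=w,\,I,\,[\alpha^*]\phi\vdash\widehat K$. Hence $m=w,\,I\vdash\chi$. So $\chi$ is derivable, and therefore so is $[\alpha^*]\phi\vdash G$.

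By soundness and (3), $G\leftrightarrow[\alpha^*]\phi$ is valid. It follows that $G\vdash\phi\wedge[\alpha]G$ is valid. Its formulas are reducible, so it is derivable, and loop gives $G\vdash[\alpha^*]\phi$. ∎

**Theorem 17 (Completeness).** A sequent is derivable if and only if it is valid. Moreover, from each formula $\phi$ one can compute a derivation of $\phi\leftrightarrow\phi^\flat$. If $\phi$ is polynomial, then so is every formula in this derivation.

*Proof.* We show by simultaneous structural induction that all formulas are reducible and all games are good.

- Comparisons are first-order. A modal formula is reducible because its game is good and its postcondition is reducible.
- Tests of reducible formulas and nondeterministic assignments are good, because their modalities are first-order connectives.
- Assignments, choices, sequences, and duals are good by their axioms and the induction hypothesis.
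- For an ODE, the graph of the solution is analytical, so Lemma 11(a) supplies $S$. The domain constraint is reducible by induction, and hence so is $\theta$. The game on the right of solve is then good by the preceding cases.
- Loops are good by Lemmas 15 and 16.

Every valid sequent therefore consists of reducible formulas, and so is derivable. This includes $\vdash\phi\leftrightarrow\phi^\flat$. All steps are effective, and all auxiliary formulas come from Lemma 11, which uses only polynomials. The converse is Theorem 9. ∎

## 9 Theory: Host Type Theories

In [5], a formula is valid if its translation into a host type theory is inhabited. We call this *host-valid*. The *host calculus* has the rules of Section 5, with FO and the side conditions discharged by the host.

The derivations of $\phi\leftrightarrow\phi^\flat$ use a computably enumerable set $\mathcal A$ of first-order axioms and side conditions. All of them are correct in the Type-2 semantics.

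**Corollary 18 (Transfer).** Suppose that a host proves $\mathcal A$ and that its host calculus is sound. Then every host-valid formula is derivable in the host calculus.

*Proof.* The host calculus derives $\phi\leftrightarrow\phi^\flat$. If $\phi$ is host-valid, then so is $\phi^\flat$, and FO applies to it. ∎

The set $\mathcal A$ is not classically true, and one would like to do without it. That is impossible.

**Theorem 19 (Incompleteness over classical arithmetic).** Take all computable functions as terms. There is a formula $\delta$ that is host-valid in the calculus of inductive and coinductive constructions with Bishop's reals, but has no derivation whose first-order axioms and side conditions are all classically true.

With the usual strictly positive types and no extra axioms, this host has a set-theoretic model [27]. Everything it supplies is then classically true, so its host calculus is incomplete.

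*Proof.* The formula $\delta$ will be an instance of dependent choice. Below, "definable" refers to $\mathcal R$. Each definable relation is expressed classically by a first-order formula, using the term $\sin(\pi x)$ to define $\mathbb Z$.

*Countable models.* Let $M$ be a countable elementary substructure of $\mathcal R$. It is closed under all terms and ODE solutions, since these are definable. Interpret formulas classically over $M$: values and times range over $M$, and loops are fixed points among all sets of $M$-valued states.

Each rule preserves truth at all such states, provided its first-order axioms and side conditions are classically true. For FO and solve, this follows from elementarity. For con, the order remains well-founded on $M$. The other rules hold in every classical interpretation. So it suffices to falsify $\delta$ over one $M$.

*A minimal model.* Fix a definable surjection from $[-1,1]$ onto $\mathbb R^{\mathbb N}$, and let $Y(y)$ be the set of entries of the sequence for $y$. Let $o(M)$ be the supremum of the order types of the countable well-orderings coded by elements of $M$. Choose $M$ with $o(M)$ least.

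Then there is no $y\in M$ such that $Y(y)$ is an elementary substructure of $\mathcal R$. Indeed, take the ordered sum of the well-orderings coded in $Y(y)$, followed by one more point. It has a code definable from $y$, and this would give $o(Y(y))<o(M)$.

*A truth game.* Code the prenex sentences of $\mathcal R$ with real parameters definably by reals. Let $E(q,v)$ say that $q$ begins with $\exists$ and $v$ is an instance of it. Let $A(q,v)$ say the same for $\forall$. Let $B(q)$ say that $q$ is quantifier-free and true. Put
$$\mathsf{Tr}(q)\equiv\Big\langle\big\{\{v:=*;\,?E;\,q:=v\}\ \cup\ \{?\exists v\,A;\,\{v:=*;\,?A;\,q:=v\}^d\}\big\}^*\Big\rangle B.$$
By induction on the number of quantifiers, $\mathsf{Tr}(q)$ is true over $M$ exactly when the sentence $q$ is true in $M$, or equivalently in $\mathcal R$.

Using $\mathsf{Tr}$, write a formula $\psi(k,y,z)$ that says:

- $Y(y)\subseteq Y(z)$; and
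- every true sentence that begins with $\exists$, has at most $k$ quantifiers, and has its parameters in $Y(y)$, has a witness in $Y(z)$.

For each fixed $k\in\mathbb N$, truth of such sentences is definable. So $\psi(k,y,z)$ agrees over $M$ with a definable relation. Only countably many witnesses are needed for each $y$. By elementarity, each $y\in M\cap[-1,1]$ therefore has some $z\in M\cap[-1,1]$ with $\psi(k,y,z)$.

*Coding sequences.* We use a variant of Schoenberg's curve [24]. Let $\tau$ have period 1, equal $-1$, $0$, $1$ on $[0,\frac18]$, $[\frac28,\frac38]$, $[\frac48,\frac58]$ respectively, and be linear in between. Put $n(k,i)=(k+i)(k+i+1)/2+i$, and define the term
$$\eta(c,k)=\sum_{i\ge0}2^{-i-1}\,\tau\big(8^{n(k,i)}c\big).$$
Constructively, any sequence $(y_k)$ in $[-1,1]$ has expansions $y_k=\sum_id_{k,i}2^{-i-1}$ with digits in $\{-1,0,1\}$. For
$$c=\sum_{k,i}(2d_{k,i}+2)\,8^{-n(k,i)-1},$$
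we have $\tau(8^{n(k,i)}c)=d_{k,i}$. Hence $\eta(c,k)=y_k$ for all $k\in\mathbb N$.

*The formula.* Let $\mathsf{Nat}(k)\equiv\langle j:=0;\{j:=j+1\}^*\rangle\,j=k$. Both in the host and over $M$, this says that $k$ is a natural number. Define
$$\begin{aligned}\delta\equiv{}&\forall k\,\Big(\mathsf{Nat}(k)\to\forall y\,\big(|y|\le1\to\exists z\,(|z|\le1\wedge\psi(k,y,z))\big)\Big)\\&\to\exists c\,\forall k\,\Big(\mathsf{Nat}(k)\to[y:=\eta(c,k);\ z:=\eta(c,k+1)]\,\psi(k,y,z)\Big).\end{aligned}$$

In the host, a proof of the premiss is a function that returns $z$. Recursion on $\mathbb N$ from $y_0=0$ gives a sequence with $\psi(k,y_k,y_{k+1})$ for all $k$. Its code $c$ proves the conclusion, because formulas respect equality of reals. So $\delta$ is host-valid.

Over $M$, the premiss is true. Suppose some $c\in M$ satisfied the conclusion. Then the sets $Y(\eta(c,k))$ would form a chain whose union is elementary in $\mathcal R$, by the Tarski–Vaught test. By elementarity, this union would be $Y(y)$ for some $y\in M$. That contradicts the choice of $M$, so $\delta$ is false over $M$. ∎

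Adding classically sound instances of DI, DC, DW, DG, and DV does not change this. They preserve truth over $M$, because a first-order property that holds along a solution at all times in $M$ holds at all times.

## 10 Conclusion and Future Work

Under Type-2 semantics, every hybrid game with a computable winning strategy has a CdGL proof relative to first-order constructive arithmetic. This arithmetic has exactly the expressive power of the whole logic. It cannot be replaced by classically true arithmetic.

The counterexample $\delta$ has game modalities in its hypothesis. We have not determined whether a host without extra axioms gives completeness for formulas whose preconditions, tests, and domain constraints are all first-order. It would also be useful to replace $\mathcal A$ by a short list of familiar principles of intuitionistic analysis.

## A Theory Proofs

**Proof of Lemmas 5 and 6.** We use simultaneous induction on formulas and games. Comparisons are analytical. A modal formula is analytical once its game has the stated form and its postcondition is analytical.

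Consider a single-move game. Its move relation is analytical by induction; for an ODE, a solution is coded by its values at rational times. The target $t$ is determined by $s$ and $b$.

- For Angel, $W$ contains $(\langle b,c\rangle,s)$ when $s\xrightarrow{b}t$, and the only outcome is $(c,t)$.
- For Demon, $W$ contains $(a,s)$ when $a\cdot b$ is defined for every move $s\xrightarrow{b}t$, and the outcomes are the pairs $(a\cdot b,t)$.

For $x:=f$, take $W=C$ and the single outcome $(a,s[x\mapsto f(s)])$. A sum uses the conditions of the tagged summand, and a product imposes the conditions of both components. Duality exchanges the operators. For a composition $F_1F_2$, take $W=\{u\in W_1:O_1[u]\subseteq W_2\}$, and let $O$ be $O_1$ followed by $O_2$.

For loops, let $\Phi(Z)$ be $P+\langle\!\langle\alpha\rangle\!\rangle Z$ or $\mathrm{Del}(P\times[\![\alpha]\!]Z)$. By the induction hypothesis,
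$$\Phi(Z)=\{u\in W_0:E[u]\subseteq P\text{ and }R[u]\subseteq Z\},$$
where $W_0,E,R$ are analytical and independent of $P$ and $Z$. The relation $E$ preserves the state, and $R$ changes it only on $\mathrm{BV}(\alpha)$. In Angel's case, $R$ is the relation of Lemma 6(a).

Call $u$ *safe* if $u\in W_0$ and $E[u]\subseteq P$. By induction on $n$, we have $u\in\Phi^n(C)$ exactly when every configuration reachable from $u$ in fewer than $n$ steps of $R$ is safe. The intersection of these sets is a fixed point of $\Phi$ and contains every fixed point. So it is the greatest one.

Let $L$ consist of the elements of this intersection from which no infinite $R$-path starts. Then $\Phi(L)\subseteq L$ and $R[L]\subseteq L$. If $\Phi(Z)\subseteq Z$, every element of $L\setminus Z$ has an $R$-successor in $L\setminus Z$. There is no infinite path, so $L\subseteq Z$. Thus $L$ is the least fixed point.

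Both fixed points have the required form. The relation $O$ consists of finitely many $R$-steps followed by one $E$-step. The set $W$ says that all reachable configurations lie in $W_0$ and, for Angel, that there is no infinite $R$-path. Finite and infinite paths are coded by elements of $\mathbb B$, so these conditions are analytical. ∎

**Proof of Lemma 7.** We use simultaneous induction. From two states that agree on $V\supseteq\mathrm{FV}(\alpha)$, a single-move game has the same moves, and the targets again agree on $V$. Deterministic assignments also preserve agreement on $V$. For $x:=*$, agreement on $V\setminus\{x\}$ suffices, which gives the case of quantifiers.

The regions that depend only on $V$ are closed under $+$, $\times$, $\mathrm{Del}$, unions, and intersections. This handles choices, and it handles loops by transfinite iteration of $\Phi$. Sequences and duals follow from the induction hypothesis. ∎

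**Proof of Lemma 8.** We first show that (a) for $\alpha$ implies (b) and (c) for $\alpha$.

For (b), use (K3) to obtain $k$ with
$$k\cdot\langle p,0{:}b\rangle=g\cdot\langle p,0{:}b\rangle,\qquad k\cdot\langle p,1{:}b\rangle=g\cdot\langle p,1{:}(k^\alpha\cdot\langle p,b\rangle)\rangle.$$
Let $Z$ be the largest region with $k:Z\Rightarrow Q$. By (a), $P+\langle\!\langle\alpha\rangle\!\rangle Z\subseteq Z$. So $Z$ contains the least fixed point.

For (c), use (K3) to obtain $k$ with
$$k\cdot\langle p,a\rangle=\lambda\_.\langle b,\ k^\alpha\cdot\langle p,c\rangle\rangle,\qquad\text{where }\langle b,c\rangle=g\cdot\langle p,a\rangle.$$
Let $Z(s)=\{k\cdot\langle p,a\rangle:p\text{ names }s,\ a\in Q(s)\}$. Then $k:Q\Rightarrow Z$. By (a), $Z\subseteq\mathrm{Del}(P\times[\![\alpha]\!]Z)$. So $Z$ is contained in the greatest fixed point.

We now prove (a) by induction on $\alpha$. Each map is defined by an abstraction, so it is total by (K2).

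For a move $s\xrightarrow{b}t$, a name $p_b$ of $t$ is computable from $b$ and a name $p$ of $s$. For ODEs this is (K4). Send Angel's realizer $\langle b,c\rangle$ to $\langle b,h\cdot\langle p_b,c\rangle\rangle$. Send Demon's realizer $a$ to $\lambda b.\,h\cdot\langle p_b,a\cdot b\rangle$. For $x:=f$, apply $h$ with a name of the updated state.

Choices are treated componentwise, sequences by composing the two maps, and duals by exchanging them. For $\alpha^*$, apply (b) and (c) to the maps
$$P+\langle\!\langle\alpha\rangle\!\rangle\langle\!\langle\alpha^*\rangle\!\rangle Q\Rightarrow\langle\!\langle\alpha^*\rangle\!\rangle Q,\qquad[\![\alpha^*]\!]P\Rightarrow Q\times[\![\alpha]\!][\![\alpha^*]\!]P.$$
These maps are computed from $h$ and the fixed-point equations. ∎

**Proof of Theorem 9.** The propositional rules are realized by pairing, projection, tagging, case distinction, abstraction, and application. The formula $\mathsf{ff}$ has no realizers. The two quantifier axioms read a name of $x$ from the name of the state. The two quantifier rules update that name and use Lemma 7. Rule FO is sound by definition.

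The axioms for choices, sequences, duals, and loops restate Definition 3. For the assignment axiom, one direction wraps the realizer in constant functions. The other applies it to names of $f(s)$ and to $\mathbf0$. Both directions use Lemma 7 for the fresh variable $y$.

*Rule M.* Let $c$ realize $\Gamma$ at $s$, and let $a$ realize $\langle\![\alpha]\!\rangle\phi$ at $s$. Let $P$ be $\ulcorner\phi\urcorner$ restricted to states that agree with $s$ outside $\mathrm{BV}(\alpha)$. By Lemma 7, $c$ realizes $\Gamma$ at all these states. So from $c$ and the premiss we compute $h:P\Rightarrow\ulcorner\psi\urcorner$. By bound effect, $h^\alpha$ maps $a$ to a realizer of $\langle\![\alpha]\!\rangle\psi$.

*Rules FP and loop.* These are Lemma 8(b) and (c).

*Rule con.* Define $k$ by (K3). Given a name of $s$ and a realizer of $J$, it computes a name $p'$ of $s'=s[m\mapsto s(w)]$ and runs the realizer of the premiss at $s'$.

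- If the result realizes $\phi$ by some $b$, it returns $0{:}b$.
- If the result realizes the diamond by some $c$, it returns $1{:}(h^\alpha\cdot\langle p',c\rangle)$. Here $h$ drops the realizer of $w\prec m$ and calls $k$.

We prove correctness by induction on $s(w)$ along $\prec$. The first case is immediate. In the second, let $P$ be $\ulcorner J\wedge w\prec m\urcorner$ restricted to states where $m$ has value $s(w)$. By bound effect, $c\in\langle\!\langle\alpha\rangle\!\rangle P(s')$. The induction hypothesis says that $h:P\Rightarrow\ulcorner\langle\alpha^*\rangle\phi\urcorner$. So the result realizes $\langle\alpha^*\rangle\phi$ at $s'$, and hence at $s$ by Lemma 7.

*Axiom solve.* We translate moves in both directions. From a move of the ODE, take its duration as $t$ and compute $z$ by (K4). Realize $S(t,z)$ by $\mathbf0$. Realize the second conjunct of $\theta$ by applying the move's domain evidence to the name of $r$.

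Conversely, from $t$, $z$, and a realizer of $\theta$, take $t$ as the duration. Given a name of $r\in[0,t]$, compute the solution $y$ at $r$ by (K4). Then apply the realizer of $\theta$ to obtain a realizer of $\psi$ there.

Corresponding final states differ only in fresh variables, so they have the same realizers of $\phi$. For the diamond, we translate the move contained in the given realizer. For the box, we translate the opponent's move and pass it to the given realizer. ∎
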